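\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pk}{\mathbb P}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\F}{\mathcal F}
\newcommand{\Vd}{\mathcal V_h}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\hh}{\mathsf h}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[One interior penalty suffices]{One interior penalty suffices for divergence-free finite element methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

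\begin{abstract}
We consider divergence-free, $H^1$-conforming finite elements of degree $k$ for the Oseen equation with small viscosity. Earlier proofs of a pressure-robust $O(h^{k+1/2})$ error bound for these elements rely on a stabilization of the vorticity equation, either in the bulk or through jumps of second and third derivatives. We show that the classical penalty on the jump of the convective derivative already gives this order. On quasi-uniform meshes the result holds for every inf-sup stable Scott--Vogelius pair, in any dimension and on any Lipschitz polytope, and the convective field need only be H\"older continuous with exponent $1/2$. The estimate is local and includes the streamline derivative. It extends to graded meshes and, with slightly more regularity, to inflow and outflow boundaries. We obtain the same order for the time-dependent Navier--Stokes equations.
\end{abstract}

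\maketitle

\noindent AMS class: 65N30; 65N12; 76D07

\section{Introduction}

When convection dominates, continuous finite elements need some dissipation at the scale of the mesh. The continuous interior penalty (CIP) method \cite{DD,BH} provides it by penalizing the jump of the convective derivative across facets. For scalar problems, and for equal-order discretizations of the Oseen equation \cite{BFH}, it yields an $L^2$ error of order $h^{k+1/2}$ at small viscosity $\mu$. The half order gained over the Galerkin method comes from the fact that $\beta\cdot\nabla v_h$ differs from a finite element function by an amount that the penalty controls.

For pairs with exactly divergence-free velocities, whose velocity error does not depend on the pressure, that finite element function has to be divergence free too. The analyses of CIP by Burman and Linke \cite{BL} and by Schroeder and Lube \cite{SL} reach order $k$, and \cite{SL} leaves open whether a robust bound of order $h^k\sqrt{\mu+h}$ holds. Order $k+\frac12$ was later obtained with other methods: upwind $H(\mathrm{div})$-conforming elements \cite{BBG}, and a least-squares stabilization of the vorticity equation \cite{ABBGLM} (see \cite{BHL} for $k=1$).

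The closest work to ours is that of Barrenechea, Burman, C\'aceres and Guzm\'an \cite{BBCG}. They penalize the jumps of three quantities,
\begin{equation}\label{three}
(\beta\cdot\nabla v)\times n,\qquad \curl(\beta\cdot\nabla v),\qquad \nabla\curl(\beta\cdot\nabla v),
\end{equation}
and prove an error bound of order $h^k(h^{1/2}+\mu^{1/2})$ \cite[Theorem 3.1]{BBCG}. They assume a contractible domain, quasi-uniform meshes, $\beta\cdot n=0$ on the boundary, $\beta\in W^{3,\infty}$ on each element, and $\beta\cdot\nabla u\in H^{5/2+\varepsilon}$. They also need a space of discrete potentials with three properties, (A4)--(A6) there, which they verify on planar Clough--Tocher meshes. They conclude that the last two jumps in \eqref{three} are needed for the improved order. The three-term stabilization has since been extended to the Navier--Stokes equations \cite{GAN} and to virtual elements \cite{Tr}.

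Our purpose is to show that the first jump is enough. If the mesh is quasi-uniform, the pair is inf-sup stable, and $\beta\in C^{0,1/2}(\overline\Omega)^d$ is tangent to the boundary, then the classical CIP method satisfies
\begin{equation}\label{intro}
\|e\|+\mu^{\frac12}\|\nabla e\|+\frac{h}{(h+\mu)^{1/2}}\|\beta\cdot\nabla e\|
\le C\,(h^{\frac12}+\mu^{\frac12})\,h^s|u|_{s+1},\qquad 0\le s\le k,
\end{equation}
where $e=u-u_h$. There is no condition on the dimension or on the topology of the domain, and no discrete potential is used. Estimate \eqref{intro} is a special case of a local bound, Theorem~\ref{thm:main}, which also covers graded meshes and fields with $\beta\cdot n\ne0$. Theorem~\ref{thm:NS} gives the same order for the Navier--Stokes equations and answers the question of \cite{SL}.

The main observation is simple. If $v$ is divergence free and $b$ is any Lipschitz field, then $b\cdot\nabla v$ is divergence free up to terms that contain no derivative of $v$, because it is the principal part of a Lie derivative. It can therefore be approximated by discrete solenoidal fields as well as by unconstrained ones. With $b\approx h\beta$ this gives an admissible test function that controls the streamline derivative. The Lie derivative identity is classical. So are the use of $h\beta\cdot\nabla v_h$ as a test function \cite{JP,Gue} and the control of averaging errors by jumps \cite{KP,BH}.

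\subsection{Outline of the paper}
We end the introduction by fixing the problem and the notation. Section~\ref{sec:method} describes the spaces, the method and two assumptions on the spaces. The error estimates are proved in Section~\ref{sec:error}. Section~\ref{sec:verify} verifies the assumptions, and Section~\ref{sec:concl} says what remains open.

\subsection{Background and preliminary results}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected polytope whose boundary is locally a Lipschitz graph. We write $\|\cdot\|_D$ for the norm of $L^2(D)$, and $\|\cdot\|_{s,D}$, $|\cdot|_{s,D}$ for the norm and seminorm of $H^s(D)$. We omit $D$ when $D=\Omega$. The Oseen problem is
\begin{equation}\label{oseen}
-\mu\Delta u+\beta\cdot\nabla u+\sigma u+\nabla p=f,\quad \dive u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Throughout, $0<\mu\le1$, $\sigma>0$, $f\in L^2(\Omega)^d$, and $\beta\in C^{0,1/2}(\overline\Omega)^d$ satisfies $\dive\beta=0$ in the sense of distributions. We set
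\[
a(u,v)=\sigma(u,v)+\mu(\nabla u,\nabla v)+(\beta\cdot\nabla u,v).
\]
The last term is skew-symmetric on $H^1_0(\Omega)^d$, and \eqref{oseen} has a unique weak solution $(u,p)\in H^1_0(\Omega)^d\times L^2_0(\Omega)$. The inflow and outflow boundary $\Gamma$ is the closure of the set of points of $\partial\Omega$ at which $\beta\cdot n\neq0$. The distance to the empty set is $+\infty$.

Let $H$ be the space of fields in $L^2(\Omega)^d$ whose extension by zero is divergence free in $\R^d$. For a matrix field $\zeta$ put $(\Div\zeta)_i=\sum_j\partial_j\zeta_{ij}$. Let $\Z$ be the space of antisymmetric $\zeta\in L^2(\Omega)^{d\times d}$ whose extension by zero has $\Div\zeta\in L^2(\R^d)^d$. Antisymmetry gives $\Div\Z\subset H$, and $\Z$ is stable under multiplication by Lipschitz functions.

Write $v\wedge b=v\otimes b-b\otimes v$. If $v\in H^1_0(\Omega)^d$ is divergence free and $b\in W^{1,\infty}(\Omega)^d$, then $v\wedge b$ has entries in $H^1_0(\Omega)$, and hence
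\begin{equation}\label{lie}
\mathcal L_bv:=\Div(v\wedge b)=b\cdot\nabla v+(\dive b)\,v-v\cdot\nabla b\ \in H .
\end{equation}
Nothing is required here of $\dive b$ or of the boundary values of $b$.

\section{The stabilized finite element method}\label{sec:method}

\subsection{Finite element spaces}
Let $\{\Th\}$ be a shape-regular family of conforming simplicial meshes of $\Omega$, with element diameters $h_T$ and $h=\max_Th_T\le1$. The function $\hh$ equals $h_T$ on $T$, and $\omega_T$ is the union of the elements that meet $T$. The sets of all facets and of interior facets are $\F$ and $\F^i$, and $h_F$ is the diameter of $F$. On a boundary facet the jump $\jump{\cdot}$ means the trace. For $k\ge1$ let
\[
V_h=\{v\in H^1_0(\Omega)^d:\ v|_T\in\Pk_k^d\ \ \forall T\in\Th\},\qquad Q_h=\dive V_h,\qquad \Vd=V_h\cap H .
\]
These are the Scott--Vogelius spaces \cite{SV}, and $\Vd$ consists of the divergence-free members of $V_h$. The abstract setting of \cite{BBCG} also allows enriched velocity spaces, but its hypotheses are verified there only for spaces of this form.

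We call $\rho$ an \emph{admissible weight} if $\rho=(\hh+\lambda)^{-1}$, where $\lambda\ge0$ has Lipschitz constant at most $1$ on $\R^d$. By shape regularity, such a weight varies by a bounded factor on any fixed number of element layers. We write $\rho_T$ and $\rho_F$ for its maximum on $T$ and on the elements containing $F$. The choice $\lambda=1$ gives a weight between $\frac12$ and $1$. Our assumptions are the following.
\begin{itemize}
\item[(H1)] The pair is inf-sup stable: every $q\in Q_h$ equals $\dive c$ for some $c\in V_h$ with $\|c\|_1\le C\|q\|$.
\item[(H2)] For every admissible weight $\rho$ and every $g\in H$,
\[
\inf_{m\in\Vd}\|\rho(g-m)\|\le C\inf_{y\in V_h}\|\rho(g-y)\| .
\]
\end{itemize}
On quasi-uniform meshes (H2) is not an additional assumption, since it follows from (H1) by Proposition~\ref{prop:qu}. On barycentric refinements of arbitrary shape-regular meshes both hold for $k\ge d$, by Proposition~\ref{prop:loc}.

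\subsection{The discrete method}
We seek $(u_h,p_h)\in V_h\times Q_h$ such that $\dive u_h=0$ and
\begin{equation}\label{fem}
a(u_h,v)+S(u_h,v)-(p_h,\dive v)=(f,v)\qquad\forall v\in V_h .
\end{equation}
The case of main interest is the classical CIP form
\begin{equation}\label{cip}
S(w,v)=\delta\sum_{F\in\F^i}h_F^2\int_F\jump{\beta\cdot\nabla w}\cdot\jump{\beta\cdot\nabla v},\qquad\delta>0 .
\end{equation}
The analysis applies to any symmetric positive semidefinite form $S$ on $V_h$ whose seminorm $|v|_S=S(v,v)^{1/2}$ satisfies
\begin{alignat}{2}
\sum_{F\in\F^i}h_F^2\|\jump{\beta\cdot\nabla v}\|_F^2&\le C|v|_S^2&\qquad&\forall v\in\Vd,\label{S1}\\
|v|_S^2&\le C\sum_{T\in\Th}h_T^{-1}\inf_{q\in\Pk_k^d}\|v-q\|_{\omega_T}^2&&\forall v\in V_h.\label{S2}
\end{alignat}
The form \eqref{cip} satisfies \eqref{S2} by inverse inequalities, because a polynomial produces no jumps. The same is true if the jump of the full gradient is penalized.

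The method of \cite{BBCG} is covered as well. For $v\in\Vd$ we have $\jump{\nabla v}=\xi\otimes n$ on an interior facet, with $\xi\cdot n=\jump{\dive v}=0$. Thus $\jump{\beta\cdot\nabla v}$ is tangential, and the first penalty in \eqref{three} agrees with \eqref{cip} on $\Vd$. The other two, with their weights $h_F^4$ and $h_F^6$, satisfy \eqref{S2} if $\beta\in C^2(\overline\Omega)^d$. They may then be added with any nonnegative parameters.

With $B=a+S$ we have
\[
B(v,v)=\tn{v}^2:=\sigma\|v\|^2+\mu\|\nabla v\|^2+|v|_S^2\qquad\forall v\in V_h,
\]
so \eqref{fem} has a unique solution. Constants $C$ may depend on $\Omega$, $k$, the shape regularity, $\sigma$, $\|\beta\|_{C^{0,1/2}}$, the constants in the assumptions, and the parameters $\gamma$ and $s$ below. They do not depend on $h$, $\mu$ or $p$.

\section{Error estimates}\label{sec:error}

We use three standard facts. First, polynomials $y$ of degree at most $k$ satisfy
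\begin{equation}\label{inv}
h_T\|\nabla y\|_T+h_T^{1/2}\|y\|_{\partial T}\le C\|y\|_T .
\end{equation}
Second, if $I$ is the Scott--Zhang operator onto $V_h$, then for $0\le s\le k$ and $z\in H^1_0(\Omega)^d\cap H^{s+1}(\Omega)^d$,
\begin{equation}\label{sz}
\|z-Iz\|_T+h_T\|\nabla(z-Iz)\|_T+\inf_{q\in\Pk_k^d}\|z-q\|_{\omega_T}\le Ch_T^{s+1}|z|_{s+1,\omega_T};
\end{equation}
see \cite{SZ,DS}. Third, let $g_h$ be a discontinuous piecewise polynomial field of degree at most $k$. Averaging its values at the interior Lagrange nodes gives $y\in V_h$ with
\begin{equation}\label{avg}
\|g_h-y\|_T^2\le C\sum_{F\in\F,\ F\cap T\ne\emptyset}h_F\|\jump{g_h}\|_F^2;
\end{equation}
see \cite{KP,EG}. The next lemma shows that the convective derivative of a solenoidal field can be averaged within $\Vd$.

\begin{lemma}\label{lem:key}
Assume {\rm(H2)}. Let $\rho$ be an admissible weight, $b\in W^{1,\infty}(\Omega)^d$ and $v\in\Vd$. Then there is $m\in\Vd$ such that
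\[
\|\rho(b\cdot\nabla v-m)\|^2\le C\sum_{T\in\Th}\rho_T^2\|\nabla b\|_{L^\infty(T)}^2\|v\|_T^2+C\sum_{F\in\F}\rho_F^2h_F\|\jump{b\cdot\nabla v}\|_F^2 .
\]
\end{lemma}

\begin{proof}
Let $g_h|_T=b(x_T)\cdot\nabla v$, where $x_T$ is the barycenter of $T$. By \eqref{lie} and \eqref{inv},
\[
\|\mathcal L_bv-b\cdot\nabla v\|_T+\|b\cdot\nabla v-g_h\|_T+h_T^{1/2}\|b\cdot\nabla v-g_h\|_{\partial T}\le C\|\nabla b\|_{L^\infty(T)}\|v\|_T .
\]
Take $y$ from \eqref{avg}. Since $\rho$ is comparable on neighboring elements, $\|\rho(\mathcal L_bv-y)\|^2$ and $\|\rho(\mathcal L_bv-b\cdot\nabla v)\|^2$ are both bounded by the right-hand side in the statement. As $\mathcal L_bv\in H$, assumption (H2) gives $m\in\Vd$ with $\|\rho(\mathcal L_bv-m)\|\le C\|\rho(\mathcal L_bv-y)\|$. The triangle inequality concludes the proof.
\end{proof}

\subsection{An error estimate for the velocity}
The usual streamline-diffusion parameter is $\tau_T=h_T^2/(h_T+\mu)$. We need a version of it that vanishes on $\Gamma$ and has a Lipschitz square root. Define
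\begin{equation}\label{ell}
\ell(x)=\min\Big\{\dist(x,\Gamma),\ \min_{T\in\Th}\big(\tau_T^{1/2}+\dist(x,T)\big)\Big\},\qquad \varrho=\hh+\ell .
\end{equation}
The function $\ell$ has Lipschitz constant at most $1$, so $\varrho^{-1}$ is an admissible weight. Since $h_T+\mu\le2$, we have on each $T$
\begin{equation}\label{ellb}
\ell^2\le\tau_T\le h_T,\qquad \varrho^2\le6\tau_T,\qquad h_T^{-1}+\mu h_T^{-2}\le6\varrho^{-2}.
\end{equation}
We measure the error $e=u-u_h$ by
\[
\E^2=\sigma\|e\|^2+\mu\|\nabla e\|^2+\|\varrho\,\beta\cdot\nabla e\|^2+|u_h|_S^2 .
\]
This makes sense for every weak solution. For \eqref{cip} and $u\in H^2(\Omega)^d$ we have $|u_h|_S=|e|_S$, so $\E$ then dominates $\tn{e}$.

Fix $\gamma\in(0,1]$. Let $L_T\in[0,\infty]$ be the distance from $T$ to the union of $\Gamma$ and all elements $T'$ with $h_{T'}<\gamma h_T$, and put
\[
\kappa_T=\frac{h_T}{h_T+L_T}\in[0,1].
\]
Thus $\kappa_T$ is small unless $T$ is close to $\Gamma$ or to much smaller elements.

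\begin{theorem}\label{thm:main}
Assume {\rm(H2)}, \eqref{S1} and \eqref{S2}. If $u\in H^{s+1}(\Omega)^d$ with $0\le s\le k$, then
\begin{equation}\label{main}
\E^2\le C\sum_{T\in\Th}\big(\mu+h_T+\kappa_T^2\big)\,h_T^{2s}\,|u|_{s+1,\omega_T}^2 .
\end{equation}
\end{theorem}

\begin{proof}
For $z\in H^1_0(\Omega)^d$ set $\|z\|_*=\|\varrho^{-1}z\|+\|\hh\varrho^{-1}\nabla z\|$. From \eqref{ellb} we get
\begin{equation}\label{star}
\|z\|+\mu^{1/2}\|\nabla z\|+\|\varrho\nabla z\|\le C\|z\|_* .
\end{equation}
Using also \eqref{inv}, and \eqref{S2} with $q=0$, we get
\begin{equation}\label{invw}
\tn{y}+\|y\|_*\le C\|\varrho^{-1}y\|\qquad\forall y\in V_h .
\end{equation}

\emph{Step 1: a solenoidal test function.} We claim that for each $v\in\Vd$ there is $m\in\Vd$ with
\begin{equation}\label{test}
\|\varrho^{-1}(m-\ell^2\beta\cdot\nabla v)\|\le C\tn{v}.
\end{equation}
Let $\beta_h$ be the continuous piecewise affine interpolant of $\beta$. On each $T$ we have $|\beta-\beta_h|\le Ch_T^{1/2}$ and $|\nabla\beta_h|\le Ch_T^{-1/2}$. Put $b=\ell^2\beta_h$. Because $\ell\le h_T^{1/2}$ and $\ell\le\varrho$,
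\[
|\nabla b|\le C\big(\ell+\ell^2h_T^{-1/2}\big)\le C\varrho,\qquad |b-\ell^2\beta|\le C\ell^2h_T^{1/2}\le C\varrho h_T\qquad\text{on }T .
\]
Apply Lemma~\ref{lem:key} with $\rho=\varrho^{-1}$. By the first of these bounds, its volume sum is at most $C\|v\|^2$. By the second bound and \eqref{inv}, replacing $b$ by $\ell^2\beta$, on the left-hand side and in the facet sum, costs at most $C\|v\|^2$. Therefore
\[
\|\varrho^{-1}(m-\ell^2\beta\cdot\nabla v)\|^2\le C\|v\|^2+C\sum_{F\in\F}h_F\|\ell\,\jump{\beta\cdot\nabla v}\|_F^2 .
\]
On interior facets $\ell^2\le Ch_F$, so they contribute at most $C|v|_S^2$ by \eqref{S1}. On a boundary facet $F\subset\partial T$ we have $v=0$, whence $\beta\cdot\nabla v=(\beta\cdot n)\partial_nv$. If $F$ does not meet $\Gamma$, this vanishes. If it does, then $\ell\le h_F$ on $F$, and the contribution is at most $Ch_F^3\|\nabla v\|_F^2\le C\|v\|_T^2$. This proves \eqref{test}.

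\emph{Step 2: stability.} With $v$ and $m$ as above, put $Y=\tn{v}+\|\varrho\,\beta\cdot\nabla v\|$. By \eqref{inv},
\begin{equation}\label{Y}
Y\le\|\ell\,\beta\cdot\nabla v\|+C\tn{v}.
\end{equation}
By \eqref{test}, \eqref{invw} and $\ell\le\varrho$,
\begin{equation}\label{m}
\tn{m}+\|\varrho^{-1}m\|\le CY .
\end{equation}
Using \eqref{test} once more, we obtain
\[
B(v,m)\ge(\beta\cdot\nabla v,m)-\tn{v}\,\tn{m}\ge\|\ell\,\beta\cdot\nabla v\|^2-CY\tn{v}.
\]
Together with \eqref{Y} this gives $Y^2\le2B(v,m)+CY\tn{v}$. By Young's inequality,
\begin{equation}\label{stab}
Y^2\le4B(v,m)+CB(v,v).
\end{equation}

\emph{Step 3: consistency.} Since $u\in H$, (H2) provides $w\in\Vd$ with $\|\varrho^{-1}(u-w)\|\le C\|\varrho^{-1}(u-Iu)\|$. Set $\eta=u-w$ and $v=u_h-w\in\Vd$. The pressure drops out for solenoidal test functions, so
\[
B(v,z)=a(\eta,z)-S(w,z)\qquad\forall z\in\Vd .
\]
For $z=v$ we move the derivative onto $v$ in the convective term. For $z=m$ we do not. This gives
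\[
|(\beta\cdot\nabla\eta,v)|\le\|\varrho^{-1}\eta\|\,\|\varrho\,\beta\cdot\nabla v\|,\qquad
|(\beta\cdot\nabla\eta,m)|\le C\|\varrho\nabla\eta\|\,\|\varrho^{-1}m\| .
\]
The remaining terms are bounded by the Cauchy--Schwarz inequality. With \eqref{star} and \eqref{m} we find
\[
|B(v,v)|+|B(v,m)|\le C\big(\|\eta\|_*+|w|_S\big)Y .
\]
Hence $Y\le C(\|\eta\|_*+|w|_S)$ by \eqref{stab}. Since $e=\eta-v$ and $u_h=w+v$, \eqref{star} yields
\[
\E\le C\big(\|\eta\|_*+|w|_S\big).
\]

\emph{Step 4: approximation.} Applying \eqref{invw} to $Iu-w$ gives $\|\eta\|_*\le C\|u-Iu\|_*$. By \eqref{S2},
\[
|w|_S^2\le C\sum_Th_T^{-1}\Big(\|\eta\|_{\omega_T}^2+\inf_{q\in\Pk_k^d}\|u-q\|_{\omega_T}^2\Big).
\]
Now \eqref{ellb} and \eqref{sz} show that
\[
\E^2\le C\sum_T\big(\max_T\varrho^{-2}\big)\,h_T^{2s+2}|u|_{s+1,\omega_T}^2 .
\]
Finally, let $x\in T$. If $h_{T'}\ge\gamma h_T$, then $\tau_{T'}\ge\gamma^2\tau_T$. All other entries of the minimum in \eqref{ell} are at least $L_T$. Consequently
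\begin{equation}\label{low}
\varrho\ge\min\{\gamma\tau_T^{1/2},\,h_T+L_T\}\qquad\text{on }T .
\end{equation}
Thus $h_T^2\varrho^{-2}\le\gamma^{-2}(h_T+\mu)+\kappa_T^2$ on $T$, and \eqref{main} follows.
\end{proof}

To treat $\Gamma\ne\emptyset$, let $\Omega_t=\{x\in\Omega:\dist(x,\Gamma)<t\}$ and
\[
N_\Gamma(u)^2=\sup_{t>0}\,t^{-1}\|D^{k+1}u\|_{\Omega_t}^2 .
\]
For $u\in H^{k+1}(\Omega)^d$ this is finite if $D^{k+1}u$ is bounded near $\Gamma$. By the trace theorem it is also finite if $u\in H^{k+3/2+\varepsilon}(\Omega)^d$ for some $\varepsilon>0$.

\begin{corollary}\label{cor}
Let $S$ be the classical form \eqref{cip}, or any form satisfying \eqref{S1} and \eqref{S2}.
\begin{itemize}
\item[(a)] Suppose that the meshes are quasi-uniform, that {\rm(H1)} holds, and that $\beta\cdot n=0$ on $\partial\Omega$. Then
\[
\E\le C(h^{1/2}+\mu^{1/2})\,h^s|u|_{s+1},\qquad0\le s\le k,
\]
and \eqref{intro} holds.
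\item[(b)] Suppose only that the meshes are quasi-uniform and that {\rm(H1)} holds. Then
\[
\E\le C(h^{1/2}+\mu^{1/2})\,h^k|u|_{k+1}+Ch^{k+1/2}N_\Gamma(u).
\]
\item[(c)] On barycentric refinements of arbitrary shape-regular meshes, with $k\ge d$, the bound \eqref{main} holds. If $L_T\ge c\,h_T^{1/2}$ for all $T$ and a fixed $c>0$, the term $\kappa_T^2$ can be omitted.
\end{itemize}
\end{corollary}

\begin{proof}
Assumption (H2) holds by Propositions~\ref{prop:qu} and~\ref{prop:loc}. In (a) and (b) choose $\gamma$ so that $h_T\ge\gamma h$ for all $T$. Then $L_T=\dist(T,\Gamma)$.

In case (a) we get $\kappa_T=0$, and \eqref{low} gives $\varrho\ge\gamma\tau_T^{1/2}$ on $T$. In case (b) we have $\kappa_T\le Ch/(h+\dist(x,\Gamma))$ for $x\in\omega_T$, and
\[
\int_\Omega\frac{|D^{k+1}u|^2}{(h+\dist(x,\Gamma))^2}\,dx=\int_0^\infty\frac{2\|D^{k+1}u\|_{\Omega_t}^2}{(h+t)^3}\,dt\le\frac{N_\Gamma(u)^2}{h}.
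\]
The condition in (c) implies $\kappa_T^2\le c^{-2}h_T$.
\end{proof}

\begin{remark}
The order $k+\frac12$ is optimal for $\E$. In case (a) or (b), let $\mu\le h$. Suppose that $\beta$ is constant on a ball $D\Subset\Omega$ on which $u$ is smooth and $D^k(\beta\cdot\nabla u)\not\equiv0$. On $D$, the field $\beta\cdot\nabla u_h$ is a piecewise polynomial of degree $k-1$, so $\|\beta\cdot\nabla e\|_D\ge ch^k$ for small $h$. By \eqref{low}, $\E\ge ch^{k+1/2}$. We make no claim of optimality for the $L^2$ error alone.
\end{remark}

\begin{remark}
The two higher jumps in \eqref{three} enter the proof in \cite{BBCG} because the $L^2$ projection is applied to a potential of $u$. One must then approximate $\curl(\beta\cdot\nabla v)$ by $C^1$ functions. Lemma~\ref{lem:key} approximates $\beta\cdot\nabla v$ itself, and continuity is enough for that.

In \cite[Section 5.1]{BBCG}, order $2$ is reported for $k=2$ when only the first penalty is used. That test has inhomogeneous boundary data and is not covered by our statements. For problem \eqref{oseen} with a smooth solution and $\mu\le h$, Corollary~\ref{cor}(b) guarantees order at least $\frac52$. We have not run computations, and our results do not say whether the extra terms reduce error constants or oscillations near layers.
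\end{remark}

\subsection{An error estimate for the pressure}
Let $\pi_h$ be the $L^2$ projection onto $Q_h$. The argument of \cite[Section 3.2]{BBCG} carries over.

\begin{theorem}
If {\rm(H1)} and \eqref{S2} hold, then $\|\pi_hp-p_h\|\le C\E$.
\end{theorem}

\begin{proof}
Take $c\in V_h$ with $\dive c=\pi_hp-p_h$ and $\|c\|_1\le C\|\pi_hp-p_h\|$. By \eqref{S2} with constant $q$ and Poincar\'e's inequality, $|c|_S\le C\|\nabla c\|$. Using the skew-symmetry of the convective term, we obtain
\[
\|\pi_hp-p_h\|^2=(p-p_h,\dive c)=a(e,c)-S(u_h,c)\le C\E\|c\|_1 .\qedhere
\]
\end{proof}

\subsection{The time-dependent Navier--Stokes equations}
Let $u$ solve
\[
\partial_tu-\mu\Delta u+u\cdot\nabla u+\nabla p=f,\qquad\dive u=0\qquad\text{in }(0,t_*)\times\Omega,
\]
with $u=0$ on $\partial\Omega$ and $f\in L^2(0,t_*;L^2(\Omega)^d)$. As in \cite{SL}, we use the linear penalty
\[
J(w,v)=\delta\sum_{F\in\F^i}h_F^2\int_F\jump{\nabla w}:\jump{\nabla v},\qquad\delta>0 .
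\]
Let $P$ be the $L^2$ projection onto $\Vd$. The semidiscrete velocity $u_h(t)\in\Vd$ satisfies $u_h(0)=Pu(0)$ and
\[
(\partial_tu_h,v)+\mu(\nabla u_h,\nabla v)+(u_h\cdot\nabla u_h,v)+J(u_h,v)=(f,v)\qquad\forall v\in\Vd .
\]
It exists on $[0,t_*]$ by the energy inequality.

\begin{theorem}\label{thm:NS}
Let the meshes be quasi-uniform, let {\rm(H1)} hold, and let $k\ge d/2$. Suppose that $u\in L^\infty(0,t_*;W^{1,\infty}\cap H^{k+1})$ and $\partial_tu\in L^2(0,t_*;L^2)$. Then
\[
\sup_{0\le t\le t_*}\|u-u_h\|^2+\int_0^{t_*}\big(\mu\|\nabla(u-u_h)\|^2+J(u_h,u_h)\big)\,dt\le C(h+\mu)h^{2k}.
\]
The constant depends on $t_*$ and on the norm of $u$ in $L^\infty(0,t_*;W^{1,\infty}\cap H^{k+1})$, but not otherwise on $\mu$ or $p$.
\end{theorem}

\begin{proof}
Put $w=Pu$, $\eta=u-w$ and $v=u_h-w$. By Proposition~\ref{prop:qu}, (H2) holds, and we use it with $\lambda=1$. Together with \eqref{sz}, inverse inequalities, and \eqref{S2} for $J$, it gives
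\[
\|\eta\|+h\|\nabla\eta\|\le Ch^{k+1},\qquad J(w,w)\le Ch^{2k+1},
\]
and
\[
\|\nabla w\|_{L^\infty}\le\|\nabla Iu\|_{L^\infty}+Ch^{-1-d/2}\|w-Iu\|\le C .
\]
We have $(\partial_t\eta,v)=0$ and
\[
u\cdot\nabla u-u_h\cdot\nabla u_h=u\cdot\nabla\eta+(\eta-v)\cdot\nabla w-u_h\cdot\nabla v .
\]
Testing the error equation with $v$ therefore yields
\begin{multline*}
\tfrac12\tfrac{d}{dt}\|v\|^2+\mu\|\nabla v\|^2+J(v,v)\\
=\mu(\nabla\eta,\nabla v)-J(w,v)+((\eta-v)\cdot\nabla w,v)-(\eta,u\cdot\nabla v).
\end{multline*}
Apply Lemma~\ref{lem:key} with $b=u(t)$ and $\lambda=1$. The boundary facets do not contribute, because $u=0$ there. Since $\eta$ is orthogonal to the resulting $m\in\Vd$,
\[
|(\eta,u\cdot\nabla v)|=|(\eta,u\cdot\nabla v-m)|\le Ch^{k+1}\big(\|v\|+h^{-1/2}J(v,v)^{1/2}\big).
\]
By Young's inequality,
\[
\tfrac{d}{dt}\|v\|^2+\mu\|\nabla v\|^2+J(v,v)\le C\|v\|^2+C(h+\mu)h^{2k}.
\]
As $v(0)=0$, Gronwall's lemma and the triangle inequality finish the proof.
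\end{proof}

\section{Verifying the assumptions for Scott--Vogelius elements}\label{sec:verify}

We first note a local bound. If $\psi\in V_h+H$, then $q=\dive\psi$ belongs to $Q_h$. With $b_T$ the element bubble, $\|q\|_T^2\le C(q,b_Tq)_T=-C(\psi,\nabla(b_Tq))_T$, and so
\begin{equation}\label{bubble}
h_T\|\dive\psi\|_T\le C\|\psi\|_T\qquad\forall\psi\in V_h+H .
\end{equation}
To prove (H2) it suffices to find, for each $\psi\in V_h+H$, a field
\begin{equation}\label{goal}
c\in V_h\quad\text{with}\quad\dive c=\dive\psi,\qquad\|\rho c\|\le C\|\rho\psi\| .
\end{equation}
Indeed, given $g\in H$ and $y\in V_h$, we take $\psi=g-y$. Then $m=y+c$ lies in $\Vd$ and $g-m=\psi-c$.

\subsection{Barycentric refinements of shape-regular meshes}

\begin{proposition}\label{prop:loc}
Suppose there is a map $\Pi:H^1_0(\Omega)^d\to V_h$ such that $(\dive(z-\Pi z),q)=0$ for all $q\in Q_h$ and
\[
\|\Pi z\|_T\le C\big(\|z\|_{\widetilde\omega_T}+h_T\|\nabla z\|_{\widetilde\omega_T}\big),
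\]
where $\widetilde\omega_T$ consists of a fixed number of element layers around $T$. Then {\rm(H2)} holds. In particular, {\rm(H1)} and {\rm(H2)} hold for $k\ge d$ on barycentric refinements of any shape-regular family.
\end{proposition}

\begin{proof}
Let $\psi\in V_h+H$. For each vertex $\nu$, let $\phi_\nu$ be its hat function, $\omega_\nu$ the interior of the support of $\phi_\nu$, and $h_\nu$ the diameter of $\omega_\nu$. The function $\dive(\phi_\nu\psi)$ has mean zero on $\omega_\nu$. By \eqref{bubble} its norm is at most $Ch_\nu^{-1}\|\psi\|_{\omega_\nu}$.

The patch $\omega_\nu$ is a union of boundedly many shape-regular simplices, connected through facets. The divergence therefore has a uniformly bounded right inverse on it, and there is $z_\nu\in H^1_0(\omega_\nu)^d$ with
\[
\dive z_\nu=\dive(\phi_\nu\psi),\qquad\|z_\nu\|_{\omega_\nu}+h_\nu\|\nabla z_\nu\|_{\omega_\nu}\le C\|\psi\|_{\omega_\nu}.
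\]
The sum $z=\sum_\nu z_\nu$ has divergence $\dive\psi\in Q_h$, and so does $c=\Pi z$. The norm $\|c\|_T$ is bounded by the norm of $\psi$ on a fixed number of layers around $T$. This gives \eqref{goal}.

On barycentric refinements with $k\ge d$, (H1) is proved in \cite{GN}. By \cite[Theorem 3.1]{GN}, on a macro simplex $K$ every piecewise $\Pk_{k-1}$ function $q$ of mean zero is the divergence of a continuous piecewise $\Pk_k$ field $c_K$ that vanishes on $\partial K$, with $\|\nabla c_K\|_K\le C\|q\|_K$.

Let $\Pi_0$ be the Bernardi--Raugel interpolant on the macro mesh \cite{BR}. It has degree $d$, preserves the fluxes through macro facets, and satisfies the local bound in the statement. Take for $q$ the $L^2(K)$ projection of $\dive(z-\Pi_0z)$ onto piecewise $\Pk_{k-1}$ functions, which has mean zero. Then $\Pi z=\Pi_0z+\sum_Kc_K$ has the required properties.
\end{proof}

\subsection{Inf-sup stable pairs on quasi-uniform meshes}
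An unweighted statement close to the next one is proved in \cite{GSS} under $H^2$ regularity of the Stokes problem. We need weights and general domains, so we give a full proof. It combines the commuting mollifier of \cite{EG16} with conjugation by a slowly varying weight, in the spirit of \cite{CT}.

\begin{proposition}\label{prop:qu}
On quasi-uniform meshes, {\rm(H1)} implies {\rm(H2)}.
\end{proposition}

This applies, for example, to $k\ge4$ on planar meshes without nearly singular vertices \cite{SV} and on three-dimensional Freudenthal meshes \cite{DMYZ,LL}.

\begin{proof}
\emph{Step 1: a mollifier.} Since $\Omega$ is Lipschitz, there are a smooth compactly supported field $j$ on $\R^d$ and numbers $r_0,t_0>0$ with the following property (see \cite[Section 4]{EG16}). For $0\le t\le t_0$ and $|z|\le r_0$, the map
\[
\Phi_{t,z}(x)=x+t(j(x)+z)
\]
sends $\R^d\setminus\Omega$ into itself. We decrease $t_0$ so that $t_0\|Dj\|_{L^\infty}\le\frac12$, which makes these maps diffeomorphisms. Extend fields by zero, and write $\Phi^*g=\det(D\Phi)(D\Phi)^{-1}g\circ\Phi$ for the Piola transform. For a smooth kernel $\varphi$ of unit mass supported in $|z|<r_0$, and $0<t\le t_0$, set
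\[
Rg=\int\varphi(z)\,\Phi_{t,z}^*g\,dz .
\]
The field $Rg$ vanishes outside $\Omega$. It is a mollification of $g$ at scale $t$, composed with $\Phi_{t,0}$ and multiplied by a smooth matrix that differs from the identity by $O(t)$. Thus $Rg$ is smooth, and for $g\in L^2(\Omega)^d$ and $c\in H^1_0(\Omega)^d$,
\begin{equation}\label{R}
\|Rg\|+t|Rg|_1\le C\|g\|,\qquad t^{-1}\|c-Rc\|+\|Rc\|_1+t|Rc|_2\le C\|c\|_1 .
\end{equation}

For divergence-free $g$, Cartan's formula reads
\[
\partial_t\Phi_{t,z}^*g=\Div\big(\Phi_{t,z}^*g\wedge X_{t,z}\big),\qquad X_{t,z}=(D\Phi_{t,z})^{-1}(j+z).
\]
It extends from smooth fields to $g\in H$ by mollification in $\R^d$. We integrate it in $t$ and $z$. The fields $\Phi_{t,z}^*g$ vanish outside $\Omega$, so
\begin{equation}\label{hom}
g\in H\quad\Longrightarrow\quad g-Rg=\Div\zeta\ \text{ for some }\zeta\in\Z\text{ with }\|\zeta\|\le Ct\|g\| .
\end{equation}

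\emph{Step 2: an unweighted decomposition.} We show that, for $h$ small enough, every $\psi\in V_h+H$ can be written as
\begin{equation}\label{dec}
\psi=y+\Div\zeta,\qquad y\in V_h,\quad\zeta\in\Z,\qquad\|y\|+h^{-1}\|\zeta\|\le A_0\|\psi\|,
\end{equation}
with $A_0$ independent of $h$. By (H1) and \eqref{bubble} there is $c\in V_h$ with
\begin{equation}\label{c}
\dive c=\dive\psi,\qquad\|c\|_1\le Ch^{-1}\|\psi\| .
\end{equation}
Then $g=\psi-c$ lies in $H$. Take $t=Mh$, with $M\ge1$ to be chosen, and put $G=R(2-R)$. Since $1-G=(1-R)^2$,
\[
\psi=y_0+(1-R)^2g+\psi_1,\qquad y_0=c+IGg\in V_h,\qquad\psi_1=(1-I)Gg .
\]
By \eqref{sz}, \eqref{R} and \eqref{c},
\[
\|\psi_1\|\le C\big(h|G\psi|_1+h^2|Gc|_2\big)\le Ct^{-1}\big(h\|\psi\|+h^2\|c\|_1\big)\le CM^{-1}\|\psi\| .
\]
Fix $M$ so that $\|\psi_1\|\le\frac12\|\psi\|$, and assume that $h\le t_0/M$. From now on constants may depend on $M$.

The field $(1-R)g=(1-R)\psi-(1-R)c$ belongs to $H$ by \eqref{hom}. Its norm is at most $C(\|\psi\|+t\|c\|_1)\le C\|\psi\|$. A second application of \eqref{hom} gives $(1-R)^2g=\Div\zeta_0$ with
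\[
h^{-1}\|\zeta_0\|+\|\Div\zeta_0\|\le C\|\psi\| .
\]
It follows that $\|y_0\|\le C\|\psi\|$ and that $\psi_1=\psi-y_0-\Div\zeta_0\in V_h+H$. Repeating the construction on $\psi_1$ and summing the geometric series proves \eqref{dec}.

If instead $h>t_0/M$, admissible weights vary by a bounded factor on $\Omega$, and \eqref{c} already gives \eqref{goal}.

\emph{Step 3: weights.} Let $\rho=(\hh+\lambda)^{-1}$ be admissible and let $0<\epsilon\le1$ be a constant to be chosen. The weight $\tilde\rho=(h/\epsilon+\lambda)^{-1}$ is equivalent to $\rho$, with constants that depend only on $\epsilon$ and the quasi-uniformity. For $0\le\theta\le1$, the function $r=\tilde\rho^{\,\theta}$ satisfies $|\nabla r|\le\epsilon r/h$.

Let $\Lambda$ be the Lagrange interpolation operator onto $V_h$. Subtracting a constant from $r^{\pm1}$ on each element and using the equivalence of norms on polynomials, we get
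\begin{equation}\label{super}
\|\Lambda(r^{\pm1}y)-r^{\pm1}y\|_T\le C\epsilon\|r^{\pm1}y\|_T\qquad\forall y\in V_h .
\end{equation}
In this step $C$ is independent of $\epsilon$ and $\theta$. Let $A=A(\theta)$ be the least constant such that
\[
\inf\big\{\|ry\|+h^{-1}\|r\zeta\|:\ \psi=y+\Div\zeta,\ y\in V_h,\ \zeta\in\Z\big\}\le A\|r\psi\|\qquad\forall\psi\in V_h+H .
\]
By Step 2, $A(0)\le A_0$. Since $\log\tilde\rho$ is bounded on $\Omega$, the function $A$ is finite and continuous on $[0,1]$.

Take $\psi$ with $\|r\psi\|=1$, and a decomposition $\psi=y+\Div\zeta$ with $\|ry\|+h^{-1}\|r\zeta\|\le A+1$. The field $\Psi=\Lambda(ry)+\Div(r\zeta)$ lies in $V_h+H$. By \eqref{super} and the identity $\Div(r\zeta)=r\Div\zeta+\zeta\nabla r$,
\[
\|\Psi-r\psi\|\le C\epsilon(1+A),\qquad\|\Psi\|\le C(1+\epsilon A).
\]
Decompose $\Psi=\hat y+\Div\hat\zeta$ as in \eqref{dec}, and set
\[
y'=\Lambda(\hat y/r),\qquad\zeta'=\hat\zeta/r,\qquad\psi'=y'+\Div\zeta' .
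\]
The same two facts give $\|r\psi'-\Psi\|\le C\epsilon\|\Psi\|$. Hence
\[
\|ry'\|+h^{-1}\|r\zeta'\|\le C(1+\epsilon A),\qquad\|r(\psi-\psi')\|\le C\epsilon(1+A).
\]
We apply the definition of $A$ to $\psi-\psi'\in V_h+H$ and take the supremum over $\psi$. This yields
\[
A\le C(1+\epsilon A)+C\epsilon(1+A)A\le C_1(1+\epsilon A^2),
\]
where $C_1\ge\max\{1,A_0\}$ is independent of $\epsilon$, $\theta$, $h$ and $\lambda$.

Choose $\epsilon=1/(5C_1^2)$. The last inequality then excludes the value $A=2C_1$. Since $A$ is continuous and $A(0)<2C_1$, we conclude that $A(1)<2C_1$. Thus every $\psi\in V_h+H$ equals $y+\Div\zeta$ with $\|\rho y\|\le C\|\rho\psi\|$, and \eqref{goal} holds with $c=y$.
\end{proof}

\section{Conclusions and outlook}\label{sec:concl}
The divergence constraint does not cost the classical CIP method its extra half order. One first-order jump gives the rate of \cite{BBCG}, together with control of the streamline derivative. The analysis also addresses the three problems listed at the end of that paper: lower regularity, dimension three, and time dependence.

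The strongest form one could hope for is \eqref{main} without the term $\kappa_T^2$, on every shape-regular mesh and for every $\beta$. We have neither proved nor disproved this. The term exceeds the order of $h_T$ only on elements within a distance of order $h_T^{1/2}$ from the inflow and outflow boundary or from much smaller elements. It is the reason for the additional regularity in Corollary~\ref{cor}(b) and for the grading condition in Corollary~\ref{cor}(c). The case $\sigma=0$ of the steady problem is not covered either.

\end{document}
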